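\documentclass[12pt,letterpaper,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
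\renewcommand{\setminus}{\smallsetminus}

\title[Approximating rational points without Vojta's conjecture]
{Approximating rational points on horospherical and spherical varieties without Vojta's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a rational point of a projective split horospherical variety $X$ over a number field. Under a hypothesis supplied by Vojta's conjecture, Monahan and Satriano found a rational curve that approximates $p$ at least as well as every Zariski dense sequence. We prove this unconditionally, for arbitrary singularities, unless $X$ is a toric variety without Demazure roots and $p$ lies in its open orbit. In that case we prove it up to a factor of $8/\pi$. The unconditional result extends to rational fixed points of $\Gm$-actions on split spherical varieties, and to smooth rational fixed points on all normal projective varieties. We also prove McKinnon's conjecture in full for smooth projective split horospherical varieties of Picard number at most $3$.
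\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The approximation exponent $\tau_x$ of a real number $x$ is the supremum of those $\tau$ for which
\[
0<\left|x-\frac ab\right|\le \frac1{b^{\tau}}
\]
has infinitely many solutions $\frac ab\in\Q$. For irrational $x$, Dirichlet's pigeonhole argument gives $\tau_x\ge2$. For algebraic $x$, Liouville bounded $\tau_x$ by the degree of $x$, and a century of refinements ended with Roth's bound $\tau_x\le 2$. When $x$ is itself rational, Liouville's argument already gives the exact value $\tau_x=1$. In higher dimensions, even the rational case is difficult.

Let $X$ be a projective variety over a number field $k$, let $v$ be a place of $k$, and let $D$ be a divisor on $X$. McKinnon and Roth \cite{MR15} attach an \emph{approximation constant} $\alpha_{p,\{x_i\}}(D)$ to each sequence $\{x_i\}\subseteq X(k)$ converging $v$-adically to a point $p$; see Section~\ref{sec:alpha}. Smaller constants correspond to better approximations. We write $\alpha_{p,Z}(D)$ for the infimum over sequences in a subvariety $Z$, and $\alpha_p(D):=\alpha_{p,X}(D)$. McKinnon predicted that this infimum is computed on a curve.

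\begin{conjecture}[{\cite[Conjecture 2.7]{McK07}}]\label{conj}
Suppose that $D$ is ample and that $p\in X(k)$ lies on a rational curve defined over $k$. Then $\alpha_p(D)=\alpha_{p,C}(D)$ for some curve $C\subseteq X$.
\end{conjecture}

Unconditional results cover various rational surfaces \cite{McK07,MR16}, as well as points of the open orbit of a smooth projective split toric variety with simplicial pseudo-effective cone \cite{Hua21}. For an approach to surfaces through Vojta's conjecture, see \cite{LMS24}. Much of the work in higher dimensions concerns a weaker problem, which is to find a rational curve $C$ through $p$ with
\begin{equation}\label{eq:dense}
\alpha_{p,C}(D)\le\alpha_{p,\{x_i\}}(D)\quad\text{for every Zariski dense sequence }\{x_i\}\subseteq X(k).
\end{equation}
McKinnon and Satriano \cite[Theorem 1.5]{MS21} found such a curve on split toric varieties, and Monahan and Satriano \cite[Theorem 1.4]{MoS23} did so on split horospherical varieties. Both proofs run the minimal model program, and both are conditional. They require a terminal $\Q$-factorial model $X'\to X$ that is an isomorphism at $p$ and on which $p$ is \emph{canonically bounded}, meaning that $\alpha_{p,\{x_i\}}(-K_{X'})\ge\dim X$ for all Zariski dense sequences. At smooth points this hypothesis follows from Vojta's Main Conjecture. More recently, Manon, McKinnon, and Satriano \cite{MMS25} used root curves to obtain \eqref{eq:dense} unconditionally on wonderful compactifications of adjoint groups.

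A normal variety with an action of a connected reductive group $G$ is \emph{spherical} if a Borel subgroup has a dense orbit on it. It is \emph{horospherical} if, in addition, the stabilizer of a general point contains a maximal unipotent subgroup. We call it \emph{split} if $G$ is split over $k$. Our main theorem removes both the boundedness hypothesis and the restriction on singularities from \cite[Theorem 1.4]{MoS23}, except in the following purely toric situation.

\begin{definition}\label{def:exceptional}
Let $X$ be a projective split horospherical $G$-variety and $p\in X(k)$. The pair $(X,p)$ is \emph{exceptional} if $G$ acts through a torus, the toric variety $X$ has no Demazure roots, and $p$ lies in the open orbit.
\end{definition}

Demazure roots are recalled in Section~\ref{sec:toric}. A projective toric variety has none exactly when its connected automorphism group is a torus \cite{BG99}.

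\begin{theorem}\label{thm:main}
Let $X$ be a projective split horospherical variety over a number field $k$, and let $p\in X(k)$.
\begin{enumerate}
\item If $(X,p)$ is not exceptional, then there is a rational curve $C$ through $p$, unibranch at $p$, such that \eqref{eq:dense} holds simultaneously for all nef $\Q$-Cartier $\Q$-divisors $D$.
\item If $(X,p)$ is exceptional, then for each such $D$ there is a rational curve $C$ through $p$, smooth at $p$, such that
\[
\alpha_{p,C}(D)\le\frac8\pi\,\alpha_{p,\{x_i\}}(D)
\]
for every Zariski dense sequence $\{x_i\}\subseteq X(k)$.
\end{enumerate}
\end{theorem}

Thus every case of \cite[Theorem 1.4]{MoS23} that goes beyond the toric theorem of \cite{MS21} is unconditional, and the curve can be chosen independently of $D$.

\begin{remark}
For exceptional pairs we fall short of \eqref{eq:dense}. Proposition~\ref{prop:limit} shows that our method cannot reach the constant $1$ in Theorem~\ref{thm:main}(2).
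\end{remark}

In place of the minimal model program we use a $\Gm$-action fixing $p$. Among the orbits that flow into $p$, we take one that arrives fastest. Its degree is the weight of a certain section of $D$, and the choice of orbit forces that section to vanish to high order at $p$. Liouville's argument, in the form used in \cite{MR16}, then gives \eqref{eq:dense}. This applies well beyond horospherical varieties.

\begin{theorem}\label{thm:spherical}
Let $X$ be a normal projective variety over $k$, and let $p\in X(k)$ be fixed by a nontrivial $\Gm$-action on $X$. Suppose that $X$ is smooth at $p$, or that $X$ is a split spherical variety. Then there is a rational curve $C$ through $p$, unibranch at $p$, such that \eqref{eq:dense} holds for all semiample $\Q$-divisors $D$. If $X$ is smooth at $p$, then $C$ may be taken smooth at $p$.

On a projective split spherical $G$-variety, every rational point outside the open orbit is fixed by such an action. The same is true of every rational point if the rank of $X$ is smaller than the rank of the image of $G$ in $\Aut(X)$.
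\end{theorem}

On a spherical variety, nef divisors are semiample. So Theorem~\ref{thm:spherical} applies, for instance, to all nef divisors and all rational points on any normal projective $(G\times G)$-equivariant compactification of a split reductive group $G$ that is not a torus. This includes the wonderful compactifications of split adjoint groups.

On horospherical varieties we can also control sequences that are not dense. The orbit $Gp$ is a torus bundle over a flag variety. Let $F_p$ be the fibre through $p$, which is a split torus of dimension $\rank(Gp)$.

\begin{theorem}\label{thm:reduction}
Let $X$ be a projective split horospherical variety over $k$, and let $p\in X(k)$. There are finitely many rational curves $C_1,\dots,C_r$ through $p$ such that
\[
\alpha_p(D)=\min\{\alpha_{p,F_p}(D),\ \alpha_{p,C_1}(D),\dots,\alpha_{p,C_r}(D)\}
\]
for all nef $\Q$-Cartier $\Q$-divisors $D$.
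\end{theorem}

This reduces the computation of $\alpha_p(D)$ to a toric problem, and yields new cases of the conjecture itself.

\begin{theorem}\label{thm:full}
Let $X$ be a projective split horospherical $G$-variety over $k$, and let $p\in X(k)$. Conjecture~\ref{conj} holds at $p$, even for nef $D$, in each of the following cases:
\begin{enumerate}
\item $X$ is smooth and has Picard number at most $3$;
\item $\rank(Gp)\le1$;
\item $\rank(Gp)=2$ and Vojta's Main Conjecture holds for smooth projective split toric surfaces over $k$.
\end{enumerate}
\end{theorem}

\subsection*{Notation and conventions}

We fix the number field $k$ and an arbitrary place $v$. Absolute values, heights, and distances are normalized as in \cite{MR15}. Varieties are geometrically integral, and $X$ has positive dimension. Varieties, actions, and sections are defined over $k$, while orbits are geometric orbits. A rational curve is the image of a nonconstant morphism from $\PP^1_k$. A \emph{sequence} always consists of distinct $k$-points converging $v$-adically to $p$.

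The group $G$ is split, connected, and reductive, with Borel subgroup $B$, split maximal torus $T\subseteq B$, and maximal unipotent subgroup $U\subseteq B$. For a root $\beta$, we write $u_\beta\colon\mathbb{G}_a\to G$ for the root subgroup.

\section{Defining and bounding the approximation constant}\label{sec:alpha}

We recall what we need from \cite[Section 2]{MR15}. Let $X$ be a projective variety and $p\in X(k)$. Put $\delta(x):=-\log\dist_v(p,x)$. If $f_1,\dots,f_n$ generate the maximal ideal $\m_p\subseteq\mathcal O_{X,p}$, then
\begin{equation}\label{eq:distance}
\delta(x)=-\log\max_j|f_j(x)|_v+O(1)
\end{equation}
for $x$ near $p$. In particular, $\delta$ may be computed on any locally closed subvariety containing the points in question. We write $h$ for the logarithmic Weil height, and $h_D$ for a logarithmic height attached to a $\Q$-Cartier $\Q$-divisor $D$.

\begin{definition}
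The \emph{approximation constant} of a sequence $\{x_i\}$ is the infimum of those $\gamma\in\R$ for which $h_D(x_i)-\gamma\delta(x_i)$ is bounded above. Equivalently,
\[
\alpha_{p,\{x_i\}}(D)=\limsup_{i\to\infty}\frac{h_D(x_i)}{\delta(x_i)}.
\]
If $Z$ contains no sequence, we set $\alpha_{p,Z}(D)=\infty$.
\end{definition}

\begin{remark}\label{rmk:reductions}
A lower bound for $\alpha_{p,\{x_i\}}(D)$ may be proved on a subsequence. Also, all of our statements are unchanged when $D$ is replaced by a positive multiple. When $D$ is semiample we may therefore assume that it is Cartier and base point free, and then $\alpha_{p,\{x_i\}}(D)\ge0$. If $X$ is normal and a connected linear group acts on it, we may further assume that $\mathcal O_X(D)$ is linearized; see \cite{Bri18}.
\end{remark}

We use the following two standard estimates; compare \cite[Theorem 2.16]{MR15} and \cite{MR16}.

\begin{lemma}\label{lem:upper}
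Let $\varphi\colon\PP^1\to X$ be nonconstant, with image $C$ and $\varphi(0)=p$. Suppose that $\varphi^*\m_p$ generates the ideal $(t^c)$ at $0$. Then $\alpha_{p,C}(D)\le\deg(\varphi^*D)/c$ for all nef $D$.
\begin{proof}
As $t\to0$ in $k$, we have $h_D(\varphi(t))=\deg(\varphi^*D)h(t)+O(1)$ and $\delta(\varphi(t))=-c\log|t|_v+O(1)$. Now use the equality $\alpha_0(\mathcal O_{\PP^1}(1))=1$ of \cite[Lemma 2.13]{MR15}.
\end{proof}
\end{lemma}

\begin{lemma}\label{lem:liouville}
Let $D$ be base point free, and let $s,s_0\in H^0(X,D)$ with $s_0(p)\ne0$. Suppose that $(s/s_0)^n\in\m_p^{\mu}$ for some $n\ge1$. Then $\alpha_{p,\{x_i\}}(D)\ge\mu/n$ whenever $s(x_i)\ne0$ for infinitely many $i$.
\begin{proof}
Put $f=s/s_0$. For $x\in X(k)$ near $p$ with $f(x)\ne0$, the product formula and \eqref{eq:distance} give
\[
h_D(x)\ge h(f(x))-O(1)\ge-\log|f(x)|_v-O(1)\ge\frac\mu n\,\delta(x)-O(1).\qedhere
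\]
\end{proof}
\end{lemma}

\section{Review of spherical and horospherical varieties}\label{sec:review}

General references for this section are \cite{Kno91,Tim11,Per18}. Let $X$ be a projective split spherical $G$-variety. It has finitely many $G$-orbits, and their closures are normal and spherical. The \emph{rank} of an orbit is the rank of the lattice of weights of its rational $B$-eigenfunctions. The rank of $X$ is that of its open orbit, and every other orbit has smaller rank. Nef $\Q$-Cartier $\Q$-divisors on $X$ are semiample \cite{Bri93}.

\subsection{Local structure}

We use the following form of the local structure theorem of Brion, Luna, and Vust \cite{BLV86}; see also \cite[Section 2]{Kno94} and \cite{Per18}.

\begin{proposition}\label{prop:local}
Let $p\in X(k)$. For a suitable choice of $B$ and $T$, there are a parabolic subgroup $P'\supseteq B$ with Levi decomposition $P'=P'_uL$ and $T\subseteq L$, a $P'$-stable affine open set $X_0\subseteq X$, and a closed $L$-stable subvariety $Z\subseteq X_0$ containing $p$, all defined over $k$, such that:
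\begin{enumerate}
\item the action map $P'_u\times Z\to X_0$ is an isomorphism;
\item $Z$ is a normal affine spherical $L$-variety;
\item $[L,L]$ fixes $p$, and $\dim(Tp)=\rank(Gp)$.
\end{enumerate}
\end{proposition}

The references work over $\ol k$, so we explain why the data are defined over $k$. Since $G(k)$ is dense in $G$, we can choose $B$ over $k$ with $Bp$ open in $Gp$. The set $X_0$ is the complement of the $B$-stable prime divisors not containing $Gp$. It is the nonvanishing locus of a $B$-eigensection $s$ of an ample linearized line bundle, and $P'$ is its stabilizer. The $B$-eigenspaces are lines and $B$ is split, so $s$ can be taken over $k$. In the construction of \cite{Kno94}, $Z$ is the fibre through $p$ of the $k$-morphism
\[
X_0\to\mathfrak g^*,\qquad x\mapsto\bigl(\xi\mapsto(\xi s)(x)/s(x)\bigr),
\]
and $L$ is the stabilizer of the image of $p$. Finally, we take for $T$ a maximal $k$-torus of $B\cap L$, which is split.

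\subsection{Horospherical orbits}\label{subsec:horo}

Now suppose that $X$ is horospherical; see \cite{Pas08} for this case. Let $p\in X(k)$ have orbit $O$ and stabilizer $H$. Then $P:=N_G(H)$ is parabolic and $[P,P]\subseteq H$. After translating $p$ by an element of $G(k)$, we may assume that $B\subseteq P$ and $U\subseteq H$. The group $\Aut^G(O)=P/H$ is a split torus of dimension $\rank(O)$, and its action extends to $\ol O$. The variety $F_p=Pp$ of the introduction is the fibre through $p$ of the projection $q\colon O\to G/P$.

Let $\Sigma$ be the fan underlying the coloured fan of $X$, and let $Y_\Sigma$ be its toric variety, which is projective. Let $Y_p\subseteq Y_\Sigma$ be the orbit closure attached to the cone of $O$. The variety $Y_\Sigma$ is a fibre of the decolouration of $X$, and the resulting morphism $Y_p\to X$ maps the open torus of $Y_p$ isomorphically onto $F_p$. By \eqref{eq:distance} and functoriality of heights,
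\begin{equation}\label{eq:fibre}
\alpha_{p,F_p}(D)=\alpha_{p,Y_p}(D|_{Y_p}),
\end{equation}
where $D|_{Y_p}$ denotes the pullback.

If $X$ is smooth, then each cone of $\Sigma$ is generated by part of a lattice basis. Moreover, the Picard number $\rho(X)$ equals $\rho(Y_\Sigma)$ plus the number of colours not occurring in the coloured fan; see \cite{Pas08} and the proof of \cite[Lemma 6.1]{MoS23}. Hence $Y_p$ is smooth and
\begin{equation}\label{eq:picard}
\rho(Y_p)\le\rho(Y_\Sigma)\le\rho(X).
\end{equation}

\section{An inequality at fixed points}\label{sec:fixed}

In this section $X$ is any normal projective variety with a nontrivial $\Gm$-action, and $p\in X(k)$ is a fixed point. For $x\in X(\ol k)$, let $\varphi_x\colon\PP^1\to X$ extend the orbit map $t\mapsto t\cdot x$.

\begin{definition}
We say that $x$ \emph{flows to $p$} if $x\ne p$ and $\varphi_x(0)=p$. Its \emph{order} is then the integer $o(x)\ge1$ such that $\varphi_x^*\m_p$ generates $(t^{o(x)})$ at $0$.
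\end{definition}

Let $X_0=\Spec R$ be any $\Gm$-stable affine open neighbourhood of $p$. For example, one can take the nonvanishing locus of a suitable eigensection of a very ample linearized line bundle. Write $R=\bigoplus_{j\in\Z}R_j$, where $f(t\cdot x)=t^jf(x)$ for $f\in R_j$, and let $\m\subseteq R$ be the homogeneous ideal of $p$. For $a\ge1$, let $I_a$ be the ideal generated by the spaces $\m\cap R_j$ with $j<a$. Every point that flows to $p$ lies in $X_0$, so the zero set of $I_a$ is
\begin{equation}\label{eq:W}
W_a=\{p\}\cup\{x : x\text{ flows to }p\text{ and }o(x)\ge a\}.
\end{equation}
The orders are bounded, since $\m$ has finitely many homogeneous generators. Let $c$ be the largest order, with $c=0$ if no point flows to $p$. This number does not depend on $X_0$.

\begin{lemma}\label{lem:weights}
There is an integer $j_0$ such that $R_j\subseteq\m^{n+1}$ whenever $n\ge0$ and $j\ge j_0+nc$. Moreover, $c>0$ for the given action or for its inverse.
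\begin{proof}
The zero set of $I_{c+1}$ is $\{p\}$, so the graded ring $R/I_{c+1}$ is finite-dimensional. Choose $j_0$ with $R_j\subseteq I_{c+1}$ for all $j\ge j_0$. This settles the case $n=0$.

Now let $n\ge1$ and $f\in R_j$ with $j\ge j_0+nc$. Write $f=\sum y_if_i$, where $y_i\in\m$ is homogeneous of weight $j_i\le c$ and $f_i\in R_{j-j_i}$. Since $j-j_i\ge j_0+(n-1)c$, induction gives $f_i\in\m^n$. Thus $f\in\m^{n+1}$.

If $c=0$, then $R_j\subseteq\bigcap_n\m^n=0$ for $j\ge j_0$. As $R$ is a domain, $R_j=0$ for all $j>0$. If the same held for the inverse action, we would have $R=R_0$ and the action would be trivial.
\end{proof}
\end{lemma}

For the rest of the section we assume $c>0$.

\begin{proposition}\label{prop:fixed}
Suppose that some $x\in X(k)$ flows to $p$ with order $c$. Then the rational curve $C=\varphi_x(\PP^1)$ is unibranch at $p$. For every base point free linearized divisor $D$, there is a nonzero weight space $V\subseteq H^0(X,D)$ such that
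\[
\alpha_{p,C}(D)\le\alpha_{p,\{x_i\}}(D)
\]
for every sequence with infinitely many terms outside the base locus of $V$. In particular, \eqref{eq:dense} holds for all semiample $D$.
\begin{proof}
Let $d=\deg\varphi_x^*D$. Choose eigensections $s_0,s_\infty\in H^0(X,D)$ with $s_0(p)\ne0$ and $s_\infty(\varphi_x(\infty))\ne0$. Their pullbacks to $\PP^1$ are nonzero eigensections, so they have no zeros on $\Gm$. Hence $\varphi_x^*s_0$ has divisor $d[\infty]$ and $\varphi_x^*s_\infty$ has divisor $d[0]$. It follows that $s_\infty/s_0$ has weight $d$.

If $D$ is ample, then $d>0$. So $s_\infty(p)=0$, and therefore $\varphi_x(\infty)\ne p$. Thus $\varphi_x^{-1}(p)=\{0\}$, and $C$ is unibranch at $p$.

Return to general $D$, and let $V$ be the weight space containing $s_\infty$. By Lemma~\ref{lem:upper} we have $\alpha_{p,C}(D)\le d/c$. It remains to show that $\alpha_{p,\{x_i\}}(D)\ge d/c$, and we may assume $d>0$. After passing to a subsequence, some member $s$ of a basis of $V$ is nonzero at every $x_i$. Replace $X_0$ by the stable affine open set $X_0\cap\{s_0\ne0\}$. Then $s/s_0\in R_d$. For all large $n$, Lemma~\ref{lem:weights} shows that $(s/s_0)^n\in\m^{\mu}$ for some $\mu\ge(nd-j_0)/c$. Lemma~\ref{lem:liouville} gives
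\[
\alpha_{p,\{x_i\}}(D)\ge\frac dc-\frac{j_0}{nc},
\]
and we let $n\to\infty$.
\end{proof}
\end{proposition}

To apply the proposition, we must know that the largest order is attained over $k$. At smooth points this is automatic.

\begin{lemma}\label{lem:smooth}
If $X$ is smooth at $p$, then some $x\in X(k)$ flows to $p$ with order $c$, and $x$ can be chosen so that $\varphi_x(\PP^1)$ is smooth at $p$.
\begin{proof}
Choose homogeneous $y_1,\dots,y_n\in\m$ forming a regular system of parameters at $p$, with $y_n$ of the largest weight $c'$. The order of a point that flows to $p$ is the weight of one of the $y_i$. Hence $c'\ge c>0$.

The scheme $y_1=\dots=y_{n-1}=0$ is $\Gm$-stable and is a smooth curve near $p$. Its component $C_0$ through $p$ is geometrically integral and $\Gm$-stable, and $y_n$ is a local parameter on it. So $\Gm$ acts nontrivially on $C_0$. The open orbit is a torsor under a one-dimensional split torus, and has a $k$-point $x$ by Hilbert's Theorem 90.

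We have $y_n(t\cdot x)=t^{c'}y_n(x)$ with $y_n(x)\ne0$. Thus $p$ is the limit of $t\cdot x$ at $0$, rather than at $\infty$, and $o(x)=c'$. Therefore $c'=c$.
\end{proof}
\end{lemma}

\section{Proof of Theorem \ref{thm:spherical}}\label{sec:spherical}

In this section we find rational points of largest order on singular spherical varieties. Let $X$ be a projective split spherical $G$-variety, and let $p\in X(k)$. We use the notation of Proposition~\ref{prop:local}. Let $S$ be the identity component of the stabilizer of $p$ in $T$. It is a split torus, and
\begin{equation}\label{eq:S}
\dim(T/S)=\rank(Gp).
\end{equation}

\begin{proposition}\label{prop:rational}
Let $\Gm$ act on $X$ through a cocharacter $\lambda$ of $S$, and suppose that some point flows to $p$. Then the largest order $c$ is attained at a point of $X(k)$.
\begin{proof}
Put $U_L=U\cap L$, and let $U_L^-$ be the opposite maximal unipotent subgroup of $L$. The Weyl group of $L$ has representatives in $[L,L](k)$, and these fix $p$ and normalize $S$. After conjugating $\lambda$ by one of them, we may assume that $\langle\beta,\lambda\rangle\ge0$ for all roots $\beta$ of $U_L^-$.

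\emph{Step 1: reduction to $Z$.} Take a point of order $c$. It lies in $X_0$, so it equals $gz$ with $g\in P'_u(\ol k)$ and $z\in Z(\ol k)$. Proposition~\ref{prop:local}(1) shows that $\lambda(t)g\lambda(t)^{-1}\equiv1\pmod{t^c}$. If $g\ne1$, then some root $\beta$ of $P'_u$ satisfies $\langle\beta,\lambda\rangle\ge c$. In that case $u_\beta(1)p$ is a $k$-point of order at least $c$, and we are done. So we may assume that the closed set $W:=W_c\cap Z$ contains a point other than $p$.

\emph{Step 2: a point of order $c$ fixed by $U_L^-$.} We work over $\ol k$ in this step. The connected solvable group $SU_L^-$ fixes $p$. For $b\in SU_L^-$, the map $t\mapsto\lambda(t)b\lambda(t)^{-1}$ extends to a morphism $\A^1\to SU_L^-$. So for $z\in W$ we have
\[
\lambda(t)bz=\bigl(\lambda(t)b\lambda(t)^{-1}\bigr)\lambda(t)z\equiv p\pmod{t^c}.
\]
Thus $W$ is stable under $SU_L^-$.

Choose an $SU_L^-$-orbit $\Omega\subseteq W\setminus\{p\}$ of least dimension. Its closure in $Z$ is $\Omega\cup\{p\}$. Orbits of solvable linear groups are affine, and the complement of a dense affine open set has pure codimension one. Hence $\Omega$ is a curve. It has no $\lambda$-fixed points, so it is a single $\lambda$-orbit and is isomorphic to $\Gm$. Since every morphism $\A^1\to\Gm$ is constant, $U_L^-$ fixes $\Omega$ pointwise. Fix $z\in\Omega$.

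\emph{Step 3: descent to $k$.} Let $Z^-\subseteq Z$ be the reduced fixed locus of $U_L^-$. It contains $z$ and $p$. By highest weight theory,
\[
k[Z]=k[Z]^{U_L}+\operatorname{Lie}(U_L^-)\cdot k[Z],
\]
and the second summand vanishes on $Z^-$. So $Z^-$ is a closed $T$-stable subset of $Y:=\Spec k[Z]^{U_L}$. Since $Z$ is normal and spherical, $Y$ is a normal affine variety with a dense $T$-orbit. Since $T$ is split, $Y$ is a split toric variety.

The map $Tz\to Tp$ given by $y\mapsto\lim_{t\to0}\lambda(t)y$ is the standard projection from an orbit of $Y$ to an orbit in its closure. It is the quotient of a split torus by a subtorus, so it is surjective on $k$-points. Let $x\in Tz$ be a $k$-point over $p$. Then $x=\tau z$ for some $\tau\in T(\ol k)$ with $\tau p=p$. Hence $\varphi_x=\tau\circ\varphi_z$, and $x$ flows to $p$ with order $c$.
\end{proof}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:spherical}]
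We first prove the second paragraph of the theorem. Let $\ell$ be the rank of the image of $G$ in $\Aut(X)$, so that $\rank(Gp)\le\rank(X)\le\ell$. Under either hypothesis of that paragraph we have $\rank(Gp)<\ell$. If $S$ acted trivially on $X$, then \eqref{eq:S} would give $\ell\le\rank(Gp)$. So some cocharacter $\lambda$ of $S$ acts nontrivially, and it fixes $p$.

We turn to the first paragraph. By Lemma~\ref{lem:weights}, after inverting the action if necessary, any nontrivial action fixing $p$ has a point that flows to $p$. If $X$ is smooth at $p$, we conclude by Lemma~\ref{lem:smooth} and Proposition~\ref{prop:fixed}. If $X$ is split spherical and singular at $p$, then $p$ is not in the open orbit. We then use the cocharacter $\lambda^{\pm1}$ found above, and conclude by Propositions~\ref{prop:rational} and~\ref{prop:fixed}.
\end{proof}

\section{Results on toric varieties}\label{sec:toric}

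Let $Y$ be a projective split toric variety of dimension $n\ge1$, with character lattice $M$ and dual lattice $N$. Let $p$ be a rational point of the open orbit. After a translation, $p$ is the identity of the torus. Let $D$ be an invariant nef Cartier divisor, with lattice polytope $Q\subseteq M_\R$. On the torus, $h_D(x)$ is the height of the projective point $(x^\chi)_{\chi\in Q\cap M}$, up to $O(1)$. Put
\[
w_u(Q):=\max_{\chi\in Q}\langle\chi,u\rangle-\min_{\chi\in Q}\langle\chi,u\rangle,\qquad w(Q):=\min_{0\ne u\in N}w_u(Q).
\]
The number $w(Q)$ is the \emph{lattice width} of $Q$. For primitive $u\in N$, the closure $C_u$ of the corresponding one-parameter subgroup is smooth at $p$ and has degree $w_u(Q)$. By Lemma~\ref{lem:upper},
\begin{equation}\label{eq:width}
\alpha_{p,C_u}(D)\le w_u(Q).
\end{equation}

\subsection{Demazure roots}

A \emph{Demazure root} of $Y$ is an element $m\in M$ that takes the value $-1$ on one primitive ray generator $u_0$ of the fan and is nonnegative on all the others. Given such a root, set
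\[
e(\chi):=\langle\chi,u_0\rangle-\min_{\chi'\in Q}\langle\chi',u_0\rangle\qquad(\chi\in Q).
\]
The polytope $Q$ is cut out by lower bounds on the pairings with the ray generators. Hence
\begin{equation}\label{eq:slide}
\chi+\tau m\in Q\quad\text{for all }\chi\in Q\text{ and }0\le\tau\le e(\chi).
\end{equation}

\begin{lemma}\label{lem:root}
If $x_i^m\ne1$ for infinitely many $i$, then $\alpha_{p,\{x_i\}}(D)\ge w_{u_0}(Q)$.
\begin{proof}
Choose a vertex $\chi$ of $Q$ with $e(\chi)=w_{u_0}(Q)$. By \eqref{eq:slide}, both $x^\chi(1-x^m)^{e(\chi)}$ and $x^\chi$ are sections of $D$. Their ratio lies in $\m_p^{e(\chi)}$, so Lemma~\ref{lem:liouville} applies.
\end{proof}
\end{lemma}

\begin{lemma}\label{lem:rootexists}
If $Y$ is smooth and $\rho(Y)\le3$, then $Y$ has a Demazure root.
\begin{proof}
The classifications of Kleinschmidt \cite{Kle88} and Batyrev \cite{Bat91} leave two possibilities. In the first, $Y$ is an iterated toric projective bundle over a projective space of positive dimension. Two coordinate hyperplanes of the base then pull back to distinct invariant prime divisors. Their difference is the divisor of a character, and that character is a root.

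In the second \cite[Theorem 6.6]{Bat91}, the $n+3$ ray generators fall into five nonempty families $\mathsf v_i,\mathsf y_i,\mathsf z_i,\mathsf t_i,\mathsf u_i$, which satisfy
\[
\sum\mathsf y_i+\sum\mathsf z_i=\sum\mathsf u_i,\qquad
\sum\mathsf z_i+\sum\mathsf t_i=0,\qquad
\sum\mathsf u_i+\sum\mathsf v_i=\sum_{i\ge2}c_i\mathsf z_i+\sum b_i\mathsf t_i
\]
for some integers $b_i,c_i\ge0$. These three relations are independent, so they span all relations over $\Q$. Send $\mathsf z_1\mapsto-1$, $\mathsf y_1\mapsto1$, $\mathsf t_1\mapsto1$, $\mathsf v_1\mapsto b_1$, and all other generators to $0$. This assignment respects the three relations. Since the ray generators generate $N$, it defines an element of $M$, which is a root.
\end{proof}
\end{lemma}

The next result is new when the pseudo-effective cone of $Y$ is not simplicial. For the simplicial case, see Huang \cite{Hua21}.

\begin{proposition}\label{prop:picard3}
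If $Y$ is smooth and $\rho(Y)\le3$, then $\alpha_p(D)=\alpha_{p,C_u}(D)=w(Q)$ for any primitive $u$ with $w_u(Q)=w(Q)$.
\begin{proof}
By \eqref{eq:width}, it suffices to show that every sequence has approximation constant at least $w(Q)$. We use induction on $n$. Let $m$ be a root, with distinguished generator $u_0$. By Lemma~\ref{lem:root}, we may assume that the sequence lies in the subtorus $T'=\{x^m=1\}$. This is impossible if $n=1$, so let $n\ge2$.

Let $Y'$ be the invariant prime divisor attached to $u_0$. It is a smooth projective toric variety with $\rho(Y')\le3$. The polytope of $D|_{Y'}$ is a translate of the face $Q'=\{e=0\}$ of $Q$. Since $M=\Z m\oplus(u_0^\perp\cap M)$, we may identify $T'$ with the torus of $Y'$.

By \eqref{eq:slide}, the map $\chi\mapsto\chi+e(\chi)m$ sends $Q\cap M$ onto $Q'\cap M$. It does not change the restriction of a character to $T'$. So $h_D$ and $h_{D|_{Y'}}$ agree on $T'$ up to $O(1)$, and induction gives $\alpha_{p,\{x_i\}}(D)\ge w(Q')$. Here $w(Q')$ is computed using the cocharacter lattice $m^\perp\cap N$ of $T'$. For $u$ in this lattice we have $w_u(Q')=w_u(Q)$, so $w(Q')\ge w(Q)$.
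\end{proof}
\end{proposition}

\subsection{Arbitrary toric varieties}

When there is no root, we produce sections by counting. The volume estimate in the following proof is a known one from the geometry of numbers; see \cite{ABT16,GH17}.

\begin{proposition}\label{prop:volume}
Every Zariski dense sequence in $Y$ satisfies $\alpha_{p,\{x_i\}}(D)\ge\frac\pi8w(Q)$.
\begin{proof}
We may assume $w:=w(Q)>0$, so that $\dim Q=n$. Let $K=Q-Q$. Its polar body is $K^\circ=\{u\in N_\R:w_u(Q)\le1\}$, so $wK^\circ$ has no nonzero lattice point in its interior. Minkowski's theorem, Kuperberg's inequality for symmetric convex bodies \cite{Kup08}, and the Rogers--Shephard inequality \cite{RS57} give, respectively,
\[
\vol(K^\circ)\le(2/w)^n,\qquad\vol(K)\vol(K^\circ)\ge\frac{\pi^n}{n!},\qquad\vol(K)\le4^n\vol(Q).
\]
Hence $n!\vol(Q)\ge(\pi w/8)^n$.

Let $0<\gamma<\pi w/8$. As $j\to\infty$, we have $h^0(Y,jD)\sim j^n\vol(Q)$. Vanishing to order $\lceil j\gamma\rceil$ at $p$ imposes at most $(1+o(1))(j\gamma)^n/n!$ linear conditions over $k$. So for large $j$, some nonzero section of $jD$ vanishes to that order. Lemma~\ref{lem:liouville} gives $\alpha_{p,\{x_i\}}(D)\ge\gamma$.
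\end{proof}
\end{proposition}

\begin{remark}
Lian and Xue \cite{LX26} derive the inequality $\vol(Q)\vol(K^\circ)\ge(n+1)/n!$ from the symmetric Mahler inequality, for which see the preprint \cite{OAI26}. With that input, the proof above replaces $8/\pi$ by $2(n+1)^{-1/n}$ in Theorem~\ref{thm:main}(2). We do not use these preprints elsewhere.
\end{remark}

A rational curve $C$ that is smooth at $p$ has $\alpha_{p,C}(D)=D\cdot C$ for ample $D$, by \cite[Theorem 2.16]{MR15}. The following example therefore shows that Lemma~\ref{lem:liouville} cannot yield a constant smaller than $9/8$ in Theorem~\ref{thm:main}(2).

\begin{proposition}\label{prop:limit}
Let $Y=\PP^2/\mu_7$, where $\mu_7$ acts with weights $(1,2,4)$, and let $D$ be the ample Cartier divisor that pulls back to $\mathcal O(7)$. Every curve through $p$ has degree at least $3$, while every nonzero section of $jD$ vanishes to order at most $8j/3$ at $p$.
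\begin{proof}
Let $C$ be a curve through $p$. Each geometric point $y$ of its normalization defines an element $u_y\in N$ by $\langle\chi,u_y\rangle=-\operatorname{ord}_y(x^\chi)$. These elements sum to zero and are not all zero. Subadditivity of the support function of $Q$ gives
\[
D\cdot C=\sum_y\max_{\chi\in Q}\langle\chi,u_y\rangle\ge w(Q).
\]
A cocharacter has the form $t\mapsto(t^{a_1/7}:t^{a_2/7}:t^{a_3/7})$, where $(a_1,a_2,a_3)\equiv b(1,2,4)\pmod7$ for some $b$. The corresponding width is $\max|a_i-a_{i'}|$. If $7\mid b$, this is a multiple of $7$. Otherwise the differences $a_i-a_{i'}$ cover all nonzero residues modulo $7$. Thus $w(Q)\ge3$.

The quotient map is \'etale over $p$, with fibre $\{(\zeta:\zeta^2:\zeta^4):\zeta^7=1\}$. The three linear monomials have distinct weights modulo $7$, and so do the six quadratic ones. By Chebotarev's theorem, all minors of the Fourier matrix of prime order are nonzero. So no three of the seven points lie on a line, and no six lie on a conic. Their blow-up over $\ol k$ is therefore a del Pezzo surface of degree $2$.

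On this surface, the Geiser involution sends the class $\ell$ of a line to $8\ell-3\sum E_i$, which is consequently nef. A section of $jD$ of order $\mu$ at $p$ gives an effective class $7j\ell-\mu\sum E_i$. Intersecting the two classes gives $56j\ge21\mu$.
\end{proof}
\end{proposition}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:reduction}, and \ref{thm:full}}\label{sec:proofs}

Let $X$ be a projective split horospherical $G$-variety and $p\in X(k)$. We keep the notation $O$, $H$, $P$, and $q$ of Section~\ref{subsec:horo}. Throughout, $D$ is nef, and by Remark~\ref{rmk:reductions} we take it to be base point free and linearized. We first treat sequences that approach $O$ from a larger orbit.

\begin{lemma}\label{lem:transverse}
Let $O'\ne O$ be an orbit that has a $k$-point and whose closure contains $p$. There is a rational curve $C_{O'}$ through $p$ such that $\alpha_{p,C_{O'}}(D)\le\alpha_{p,\{x_i\}}(D)$ for all nef $D$ and all sequences in $O'$.
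\begin{proof}
The split torus $\Aut^G(O')$ acts on $X':=\ol{O'}$. Being connected, it preserves $O$. It acts on $O$ through $\Aut^G(O)$, which has smaller dimension. So there is a nontrivial $\Gm$-action on $X'$ that commutes with $G$ and fixes $p$. By Lemma~\ref{lem:weights}, we may assume that some point flows to $p$.

Regard $X'$ as a spherical $(G\times\Gm)$-variety. The central factor $\Gm$ lies in every maximal torus, and hence in the torus $S$ of Section~\ref{sec:spherical}. Propositions~\ref{prop:rational} and~\ref{prop:fixed} now give a curve $C_{O'}$ and, for each $D$, a nonzero weight space $V\subseteq H^0(X',D|_{X'})$. This space is $G$-stable, so its base locus does not meet the open orbit $O'$. The inequality of Proposition~\ref{prop:fixed} therefore applies to every sequence in $O'$.
\end{proof}
\end{lemma}

Next we treat sequences in $O\setminus F_p$. Let $\Delta$ be the set of simple roots $\beta$ such that $-\beta$ is not a root of $P$. For $\beta\in\Delta$, let $P_\beta\supseteq P$ be the maximal parabolic subgroup omitting $-\beta$, and let $q_\beta\colon O\to G/P_\beta$ be the projection. Let $C_\beta$ be the closure of the image of $\varphi_\beta(t):=u_{-\beta}(t)p$.

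\begin{lemma}\label{lem:flag}
The curve $C_\beta$ is smooth at $p$. If a sequence in $O$ satisfies $q_\beta(x_i)\ne q_\beta(p)$ for infinitely many $i$, then $\alpha_{p,C_\beta}(D)\le\alpha_{p,\{x_i\}}(D)$ for all nef $D$.
\begin{proof}
The map $q\circ\varphi_\beta$ extends to an embedding of $\PP^1$ in $G/P$, as a Schubert curve. Hence $\varphi_\beta$ is an immersion at $0$, and no other point of $\PP^1$ maps to $p$. This proves the first claim.

Under the morphism $X\to\PP(H^0(X,D)^*)$, the point $p$ goes to the line spanned by a vector $\xi$. The group $[P,P]$ fixes $p$ and has no nontrivial characters, so it fixes $\xi$. Thus $\xi=\sum_\psi\xi_\psi$, where the $\xi_\psi$ are nonzero $P$-eigenvectors with distinct dominant weights $\psi$. Choose $\psi$ so that $d:=\langle\psi,\beta^\vee\rangle$ is largest. Then $u_{-\beta}(t)\xi$ is a polynomial of degree at most $d$ in $t$. Lemma~\ref{lem:upper} gives $\alpha_{p,C_\beta}(D)\le d$.

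Now project linearly onto the isotypic component containing $\xi_\psi$. On $O$ this gives the morphism $gp\mapsto[g\xi_\psi]$, which factors through $G/P$. The pullback of $\mathcal O(1)$ to $G/P$ is $\sum_{\gamma\in\Delta}\langle\psi,\gamma^\vee\rangle A_\gamma$, where $A_\gamma$ comes from the very ample generator of $\operatorname{Pic}(G/P_\gamma)$. Linear projections increase heights by at most a constant, and all the coefficients are nonnegative. Hence
\[
h_D(x)\ge d\,h_{A_\beta}(q_\beta(x))-O(1)\qquad(x\in O(k)).
\]
If $x$ is near $p$ and $q_\beta(x)\ne q_\beta(p)$, then one of the affine coordinates centred at $q_\beta(p)$ is nonzero at $q_\beta(x)$. Its pullback to $O$ vanishes at $p$. As in the proof of Lemma~\ref{lem:liouville}, we get $h_{A_\beta}(q_\beta(x))\ge\delta(x)-O(1)$. Therefore $\alpha_{p,\{x_i\}}(D)\ge d$.
\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
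If $O$ is not open, then (1) follows from Theorem~\ref{thm:spherical}. Suppose that $O$ is open and $P\ne G$, and fix $\beta\in\Delta$. A Zariski dense sequence has infinitely many terms in $O$ outside the fibre of $q_\beta$ through $p$. By Lemma~\ref{lem:flag}, we may take $C=C_\beta$.

It remains to treat the case where $O$ is open and $P=G$. Then $G$ acts through the torus $G/H$, and $X$ is toric. If $X$ has a Demazure root, then Lemma~\ref{lem:root} and \eqref{eq:width} show that we may take $C=C_{u_0}$. This proves (1).

For (2), choose a primitive $u$ that realizes the lattice width of the polytope of $D$. By \eqref{eq:width} and Proposition~\ref{prop:volume}, we may take $C=C_u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $C_1,\dots,C_r$ be the curves $C_{O'}$ and $C_\beta$ constructed above. By definition, $\alpha_p(D)$ is at most the stated minimum. For the reverse inequality, take any sequence, and pass to a subsequence lying in a single orbit $O'$. If $O'\ne O$, apply Lemma~\ref{lem:transverse}. Suppose that $O'=O$. Since $P=\bigcap_{\beta\in\Delta}P_\beta$, either Lemma~\ref{lem:flag} applies for some $\beta$, or all but finitely many terms lie in $F_p$. In each case the approximation constant is at least the stated minimum.
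\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
If $F_p$ is a point, then it contains no sequence, and Theorem~\ref{thm:reduction} gives the result. Otherwise, by Theorem~\ref{thm:reduction} and \eqref{eq:fibre}, it suffices to show that $\alpha_{p,Y_p}(D|_{Y_p})$ is computed on a curve.

In case (1), this follows from \eqref{eq:picard} and Proposition~\ref{prop:picard3}. In case (2), $Y_p$ is itself a curve. In case (3), Vojta's Main Conjecture implies that $p$ is canonically bounded on the minimal resolution of the surface $Y_p$, by \cite[Proposition 1.3]{MoS23}. At such a point, \cite[Theorem 1.4]{MS21} states that Conjecture~\ref{conj} holds for every nef divisor.
\end{proof}

\end{document}
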